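\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bi}{\boldsymbol{i}}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\TP}{TP}

\title{Fast growth of periodic orbits and translated points\\ in a Darboux chart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Gong and Hu on arbitrarily fast growth of periodic orbits and translated points for locally $C^1$-generic contactomorphisms. The proof applies to every closed cooriented contact manifold of dimension at least three and to every contact form. An explicit map in one Darboux chart replaces the Anosov flow and its blender. Periodic orbits with conformal factor one come from the contraction principle and the intermediate value theorem. One perturbation of such an orbit then produces both the periodic and the translated points, with no smoothing of the contactomorphism.
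\end{abstract}

\tableofcontents

\section{Introduction}

The number of isolated periodic points of a map can grow at very different rates. Artin and Mazur showed that a dense set of maps has at most exponential growth~\cite{AM}. On the other hand, no prescribed rate bounds the growth for generic maps in a Newhouse domain~\cite{Kaloshin}, or in suitable open sets of maps with heterodimensional cycles~\cite{BDF,AST21}. Gong and Hu recently found the same behavior among contactomorphisms~\cite{GH}. We give an elementary proof of their two growth theorems, which also removes their assumptions on the manifold and on the contact form.

\medskip\noindent\textbf{Fast growth of periodic orbits}

Throughout, $(M,\xi)$ is a closed cooriented contact manifold of dimension $2d+1\ge3$. Let $\Cont^1(M,\xi)$ be the group of $C^1$ diffeomorphisms preserving $\xi$ and its coorientation, with the $C^1$ topology. A set is \emph{residual} when it contains the intersection of countably many open dense sets. We write $O_n(f)$ for the number, possibly infinite, of orbits of $f$ with least period $n$.

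\begin{theorem}\label{thm:periodic}
There is a nonempty open set $\U\subset\Cont^1(M,\xi)$ with the following property. Given any positive real numbers $(a_n)_{n\ge1}$, all maps $f$ in a residual subset of $\U$ satisfy
\[
\limsup_{n\to\infty}\frac{O_n(f)}{a_n}=\infty .
\]
\end{theorem}

For the unit cotangent bundle of a closed hyperbolic surface, this is~\cite[Theorem~1.1]{GH}. It also contains~\cite[Theorem~6.3]{GH}, which assumes an Anosov Reeb flow with smooth strong stable and unstable foliations. Our set $\U$ differs from the one used there. It is a neighborhood of a smooth contactomorphism supported in a Darboux chart.

\medskip\noindent\textbf{Fast growth of translated points}

Let $\alpha$ be a smooth contact form for $\xi$, with Reeb flow $R^\alpha_s$, and define the \emph{conformal factor} $\kappa_f$ by $f^*\alpha=\kappa_f\alpha$. Following Sandon~\cite{Sandon}, call $p$ a \emph{translated point} of $f^n$ with \emph{shift} $s$ if
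\[
f^n(p)=R^\alpha_s(p),\qquad \kappa_{f^n}(p)=1 .
\]
Let $\TP_n(f;s_*)$ count the pairs $(p,s)$ with $|s|<s_*$, and let $N_n(f;s_*)$ count the points $p$ occurring in these pairs. Clearly $\TP_n\ge N_n$.

\begin{theorem}\label{thm:translated}
The set $\U$ in Theorem~\ref{thm:periodic} can be chosen so that the following also holds. Given any contact form $\alpha$ for $\xi$ and any positive real numbers $(a_n)_{n\ge1}$, all maps $f$ in a residual subset of $\U$ satisfy
\[
\limsup_{n\to\infty}\frac{N_n(f;s_*)}{a_n}=\limsup_{n\to\infty}\frac{\TP_n(f;s_*)}{a_n}=\infty
\qquad\text{for every }s_*>0 .
\]
In particular, taking $a_n=e^{n^2}$, both counts have infinite upper exponential growth rate on a residual subset of $\U$.
\end{theorem}

This contains~\cite[Theorem~1.2]{GH}, where the contact form is specially chosen. The conditional Floer-theoretic results~\cite[Theorems~1.3 and~1.4]{GH} are separate statements, and we do not treat them.

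\medskip\noindent\textbf{The argument and its sources}

As in~\cite{Kaloshin,BDF,GH}, we create a long periodic orbit with multiplier one, split it into many orbits, and apply Baire's theorem. In~\cite{GH} the first two steps use Chaidez's contact blender~\cite{Chaidez}, a smoothing theorem for $C^1$ contactomorphisms, the construction and unfolding of a heterodimensional cycle, and a center manifold on which the return map is made the identity. We use none of these results.

For the first step we write down a contact map of H\'enon type with four branches. In the Reeb direction, two branches are overlapping contractions, one is an expansion, and one has a repeller joined to an attractor. A single contraction estimate gives an interval of orbit segments, all of which begin and end near one point. The conformal factor of the segments passes from above one to below one along this interval. We choose a segment where it equals one and close it up.

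For the second step we reduce the return map to one real function. Its zeros are periodic points and its critical points are translated points. The contact condition forces this function to be $o(|z|^{3/2})$, even for a $C^1$ map. This is exactly the order that a $C^1$-small contact perturbation can cancel. We make the function change sign many times and apply Rolle's theorem.

Several ingredients have earlier sources. Overlapping contractions are the basis of the blenders of Bonatti and D\'iaz~\cite{BD}, which occur in H\'enon-like families~\cite{DKS}. Their combination with a repeller--attractor pair is the interval model of Asaoka, Shinohara and Turaev~\cite{AST17}. Finding orbits by a contraction on sequences near a degenerate limit is the anti-integrable method~\cite{AA,SM}. Chaidez reports joint work with Huang on a local construction of robust cycles in the contact setting~\cite[Section~1.5]{Chaidez}, and we claim no priority for the existence of local contact blenders. The view of translated points as critical points comes from generating functions~\cite{Sandon}. Finally, our two contact lemmas are variants of~\cite[Lemmas~3.2 and~3.3]{GH}, and the cutoff scale $\sqrt\delta$ in Section~\ref{sec:growth} appears in~\cite[Lemma~3.1]{GH}. All these ingredients are proved below in the form needed.

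\medskip\noindent\textbf{Outline}

Section~\ref{sec:prelim} fixes conventions, and Section~\ref{sec:lemmas} proves the two contact lemmas. Section~\ref{sec:open} defines $\U$ and describes orbit segments of its members. Section~\ref{sec:neutral} produces long orbits with conformal factor one. Section~\ref{sec:growth} splits these orbits and proves both theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Darboux coordinates and contact Hamiltonians}

Points of $\R^{2d+1}$ are written $p=(x,y,z)=(v,z)$, with $x,y\in\R^d$ and $v=(x,y)$. The symbol $|\cdot|$ always denotes the maximum norm. By Darboux's theorem, every contact form equals $\D z-x\cdot\D y$ in suitable coordinates centered at any given point. The Reeb field is then $\partial_z$. Every smooth contact isotopy is generated by a time-dependent function $H$, and conversely; see~\cite[Sections~2.3 and~2.5]{Geiges}. In Darboux coordinates the generating vector field is
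\begin{equation}\label{eq:XH}
X_H=\bigl(H_y+xH_z,\ -H_x,\ H-x\cdot H_x\bigr).
\end{equation}
It satisfies $\mathcal L_{X_H}\alpha=H_z\alpha$, so its flow preserves $\alpha$ along trajectories on which $H_z=0$.

The space $\Diff^1(M)$ is open in the completely metrizable space $C^1(M,M)$. Inside it, $\Cont^1(M,\xi)$ is defined by the closed condition that $f^*\alpha$ be a nonnegative multiple of $\alpha$ at each point. Hence open subsets of $\Cont^1(M,\xi)$ are Baire spaces, and their residual subsets are dense.

\subsection{Neutral periodic points}

The chain rule gives $\kappa_{f^n}=\prod_{j=0}^{n-1}\kappa_f\circ f^j$. If $f^n(w)=w$, then $\kappa_{f^n}(w)$ is the multiplier of $Df^n$ on the line $T_wM/\xi_w$, so it does not depend on $\alpha$.

\begin{definition}
A periodic point $w$ of least period $n$ is \emph{neutral} if $\kappa_{f^n}(w)=1$ and $Df^n(w)$ fixes no nonzero vector of $\xi_w$.
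\end{definition}

\section{Contact lemmas}\label{sec:lemmas}

\subsection{Moving a point}

\begin{lemma}\label{lem:move}
Let $V$ be a neighborhood of $q\in M$, and let $p_l\to q$ and $p_l'\to q$. For large $l$ there are smooth contactomorphisms $h_l$ supported in $V$ such that $h_l(p_l)=p'_l$, $\kappa_{h_l}(p_l)=1$, and $h_l\to\id$ in $C^1$.
\end{lemma}

\begin{proof}
In Darboux coordinates at $q$, write $p_l=(x_l,y_l,z_l)$ and $p_l'-p_l=(a,b,c)$. By~\eqref{eq:XH}, the time-one map of
\[
H(x,y,z)=a\cdot(y-y_l-b/2)-b\cdot x+c
\]
preserves $\alpha$ and takes $p_l$ to $p_l'$. Multiply $H$ by a fixed cutoff, supported in $V$ and in the chart, that equals one near $q$. The resulting Hamiltonians tend to zero in $C^2$. For large $l$, the trajectory of $p_l$ stays where the cutoff equals one.
\end{proof}

\subsection{Regularity of the conformal factor}

The next lemma takes the place of smoothing.

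\begin{lemma}\label{lem:holder}
Let $\alpha=\D z-x\cdot\D y$, and let $F$ be a $C^1$ map from a neighborhood of $0\in\R^{2d+1}$ to $\R^{2d+1}$ with $F^*\alpha=\kappa\alpha$. Then $\kappa(p)-\kappa(0)=o(|p|^{1/2})$ as $p\to0$.
\end{lemma}

\begin{proof}
The function $\kappa$ and the two-form $\Omega=F^*\D\alpha$ are continuous. Let $c:[0,1]\to\R^{2d+1}$ be a smooth path near $0$ with $\alpha(c')=0$. Its translates $c+t\partial_z$ have the same property. Apply Stokes' theorem to the form $\alpha$ and the $C^1$ map $(s,t)\mapsto F(c(s)+t\partial_z)$ on $[0,1]\times[0,\tau]$. This gives
\[
\int_0^\tau\bigl[\kappa(c(1)+t\partial_z)-\kappa(c(0)+t\partial_z)\bigr]\D t
=\int_0^\tau\!\!\int_0^1\Omega_{c(s)+t\partial_z}\bigl(c'(s),\partial_z\bigr)\,\D s\,\D t .
\]
Dividing by $\tau$ and letting $\tau\to0$, we get
\[
\kappa(c(1))-\kappa(c(0))=\int_0^1\Omega_{c(s)}\bigl(c'(s),\partial_z\bigr)\,\D s .
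\]
By addition, this also holds for piecewise smooth paths tangent to $\ker\alpha$.

One such path joins $0$ to $p=(x,y,z)$ and has length $O(|p|^{1/2})$. Indeed, lifting a suitably oriented square of side $|z|^{1/2}$ in the $(x_1,y_1)$-plane leads from $0$ to $(0,0,z)$, and straight segments continue to $(0,y,z)$ and $(x,y,z)$. Along this path $\Omega=\Omega_0+o(1)$, where $\Omega_0$ is the value of $\Omega$ at the origin. Hence
\[
\kappa(p)-\kappa(0)=\Omega_0(p,\partial_z)+o(|p|^{1/2})=o(|p|^{1/2}).\qedhere
\]
\end{proof}

\section{A contact-open set and its orbit segments}\label{sec:open}

\subsection{The model}

We use the four letters $+,-,\mathsf e,\mathsf c$ and the four diffeomorphisms of $\R$
\[
\varphi_\pm(z)=\tfrac23z\pm1,\qquad \varphi_{\mathsf e}(z)=\tfrac32z,\qquad \varphi_{\mathsf c}(z)=z+\tfrac12\sin z .
\]
Their derivatives lie in $[\frac12,\frac32]$. To each letter $i$ assign a point $b_i\in[-\frac34,\frac34]^d$, so that $|b_i-b_j|\ge\frac12$ for $i\ne j$. Put
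\[
\eta=\tfrac1{100},\qquad B=[-1,1]^{2d}\times[-4,4],\qquad B_i=\{p\in B:|y-b_i|\le\tfrac15\}.
\]
Choose smooth functions $\beta_i:\R^d\to[0,1]$ with disjoint supports, where $\beta_i=1$ near $\{|y-b_i|\le\frac15\}$. For a large constant $K$ and a small constant $0<\sigma\le1/d$, to be fixed below, set
\[
\Phi(y,z)=z+\sum_i\beta_i(y)\Bigl(\varphi_i(z)-z+\frac{\sigma K}{2}(y-b_i)\cdot(y-b_i)\Bigr).
\]
Since $\Phi_z\in[\frac12,\frac32]$, the formulas
\[
P(x,y,z)=(\Phi_zx+\sigma^{-1}\Phi_y,\ y,\ \Phi),\qquad L(x,y,z)=(y,\ -x,\ z-\sigma x\cdot y)
\]
define diffeomorphisms of $\R^{2d+1}$. For $\alpha_\sigma=\D z-\sigma x\cdot\D y$ we have $P^*\alpha_\sigma=\Phi_z\alpha_\sigma$ and $L^*\alpha_\sigma=\alpha_\sigma$.

Both maps are contact isotopic to the identity. For $P$, replace $\Phi$ by $(1-t)z+t\Phi$. The map $L$ is the time-$\pi/2$ map of the field $\bigl(y,-x,\frac\sigma2(y\cdot y-x\cdot x)\bigr)$, which preserves $\alpha_\sigma$. Cutting off the Hamiltonian of an isotopy from $\id$ to $L\circ P$ outside a large ball, we obtain a compactly supported contactomorphism $f_0$ that equals $L\circ P$ near $B$. On $B_i$, with $\tilde x=\varphi_i'(z)x+K(y-b_i)$, we have
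\begin{equation}\label{eq:model}
f_0(p)=\Bigl(y,\ -\tilde x,\ \varphi_i(z)+\sigma\bigl[\tfrac K2(y-b_i)\cdot(y-b_i)-\tilde x\cdot y\bigr]\Bigr),
\qquad \kappa_{f_0}(p)=\varphi_i'(z).
\end{equation}

Let $D$ be an open ball containing $B$ and the support of $f_0$. For small $\rho>0$, the map $(x,y,z)\mapsto(\rho\sigma x,\rho y,\rho^2z)$ embeds $D$ in a Darboux chart of a contact form on $M$, and it pulls this form back to $\rho^2\alpha_\sigma$. We identify $D$ with its image and extend $f_0$ by the identity to $M$. Until the end of Section~\ref{sec:neutral}, conformal factors refer to this form.

Now let $f\in\Cont^1(M,\xi)$ satisfy $f(B)\subset D$, and write $f=(f^x,f^y,f^z)$ on $B$. For $p\in B_i$ and $p'=(x',y',z')\in\R^{2d+1}$ define
\begin{align*}
X_i(p,p')&=f^x(p)-b_i+K^{-1}(f^y(p)-y'),\\
Y_i(p,p')&=y-b_i+K^{-1}(f^y(p)-y'),\\
Z_i(p)&=f^z(p)-\varphi_i(z).
\end{align*}
Then $p'=f(p)$ if and only if
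\begin{equation}\label{eq:step}
x'=b_i+X_i(p,p'),\qquad y=b_i+Y_i(p,p'),\qquad z'=\varphi_i(z)+Z_i(p).
\end{equation}

\begin{definition}\label{def:U}
The set $\U$ consists of the maps $f\in\Cont^1(M,\xi)$ with $f(B)\subset D$ such that, for each letter $i$,
\begin{enumerate}[(i)]
\item the functions $X_i,Y_i,Z_i$ and their differentials have norm less than $\eta$ on $B_i\times B$;
\item $|\kappa_f(p)-\varphi_i'(z)|<\eta$ on $B_i$.
\end{enumerate}
\end{definition}

This set is $C^1$-open. For $f=f_0$, formula~\eqref{eq:model} gives $X_i=Y_i=-(\varphi_i'(z)x+y')/K$, while $Z_i$ is $\sigma$ times a smooth function independent of $\sigma$. We fix first $K$ large and then $\sigma$ small, so that $f_0\in\U$.

\subsection{Orbit segments with a prescribed itinerary}

Fix $f\in\U$. Restrict $X_i,Y_i,Z_i$ to the box $B_i\times B$ and compose them with the coordinatewise retraction onto this box. The resulting functions $\bar X_i,\bar Y_i,\bar Z_i$ are defined everywhere, bounded by $\eta$, and $\eta$-Lipschitz.

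For a word $\bi=i_0\cdots i_{N-1}$, an \emph{$\bi$-chain} is a sequence of points $p_j=(x_j,y_j,z_j)\in\R^{2d+1}$, $0\le j\le N$, satisfying
\begin{equation}\label{eq:chain}
x_{j+1}=b_{i_j}+\bar X_{i_j}(p_j,p_{j+1}),\qquad
y_j=b_{i_j}+\bar Y_{i_j}(p_j,p_{j+1}),\qquad
z_{j+1}=\varphi_{i_j}(z_j)+\bar Z_{i_j}(p_j)
\end{equation}
for $0\le j<N$. In particular,
\begin{equation}\label{eq:address}
|x_{j+1}-b_{i_j}|\le\eta,\qquad |y_j-b_{i_j}|\le\eta,\qquad |z_{j+1}-\varphi_{i_j}(z_j)|\le\eta .
\end{equation}
Suppose that $|x_0|,|y_N|\le1$ and that $|z_j|\le4$ for all $j$. Then $(p_j,p_{j+1})\in B_{i_j}\times B$, so $p_{j+1}=f(p_j)$ by~\eqref{eq:step}. We call such a chain an \emph{$\bi$-orbit}.

\begin{lemma}\label{lem:chain}
Let $\bi$ be a word of length $N$, and let $0\le k\le N$.
\begin{enumerate}[(i)]
\item There is exactly one $\bi$-chain with any prescribed values of $x_0$, $y_N$ and $z_k$.
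\item With $\theta=4$, the difference $(\Delta p_j)$ of any two $\bi$-chains satisfies
\begin{equation}\label{eq:compare}
|\Delta p_j|\le\theta^{|j-k|}\max\bigl\{\theta^{-k}|\Delta x_0|,\ \theta^{k-N}|\Delta y_N|,\ |\Delta z_k|\bigr\}.
\end{equation}
\item If $i_j=\mathsf e$ for all $j<k$ and $i_j\in\{+,-\}$ for all $j\ge k$, then~\eqref{eq:compare} also holds with $\theta=\frac34$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j<k$, rewrite the last equation of~\eqref{eq:chain} as $z_j=\varphi_{i_j}^{-1}(z_{j+1}-\bar Z_{i_j}(p_j))$. Each coordinate other than $x_0,y_N,z_k$ is now the left side of exactly one equation. The right sides define a map $T$ from sequences to these coordinates. We use the norm $\|p\|=\max_j\theta^{-|j-k|}|p_j|$.

Let $\lambda$ be a common Lipschitz constant for the maps $\varphi_{i_j}$ with $j\ge k$ and $\varphi_{i_j}^{-1}$ with $j<k$. We can take $\lambda=2$ in general and $\lambda=\frac23$ in case~(iii). The main term of each $z$-equation involves the index one step closer to $k$, so it contributes $\lambda/\theta$ to the Lipschitz constant of $T$. Adjacent weights differ by a factor of at most $4$, so the barred term of any equation contributes at most $4\eta$. Thus $T$ is Lipschitz with constant
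\[
\mu=\lambda/\theta+4\eta\le\tfrac89+\tfrac4{100}<1 .
\]
The contraction principle gives~(i). If $r$ denotes the maximum in~\eqref{eq:compare}, then two chains satisfy $\|\Delta p\|\le\max\{r,\mu\|\Delta p\|\}$. Hence $\|\Delta p\|\le r$, which proves~(ii) and~(iii).
\end{proof}

\subsection{The blender property}

The overlap of $\varphi_+$ and $\varphi_-$ lets an orbit contract the $z$-direction for a long time and then expand it for a long time, without leaving $B$.

\begin{lemma}\label{lem:blender}
For every $l\ge1$ there are a word $\omega\in\{+,-\}^l$ and an $\omega\,\mathsf e^l$-orbit.
\end{lemma}

\begin{proof}
For a word $\bi$ of length $N$ and $|x|\le1$, let $\zeta_{\bi}(x)$ be the coordinate $z_0$ of the $\bi$-chain with $x_0=x$, $y_N=0$ and $z_N=0$. Compare the chains for two values of $x$. Lemma~\ref{lem:chain}(ii), with $k=N$, gives $|\Delta p_j|\le2\cdot4^{-j}$. The last equation of~\eqref{eq:chain} then gives $|\Delta z_j|\le2|\Delta z_{j+1}|+4\eta\,4^{-j}$. Since $\Delta z_N=0$,
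\begin{equation}\label{eq:osc}
\max\zeta_{\bi}-\min\zeta_{\bi}\le\sum_{j\ge0}2^j\cdot4\eta\,4^{-j}=8\eta .
\end{equation}

Call $\bi$ \emph{good} if $|\zeta_{\bi}|\le2$ everywhere. The empty word is good. For a letter $a$, deleting the first point of an $a\bi$-chain leaves an $\bi$-chain, and $|x_1|\le1$. By~\eqref{eq:address}, every value of $\varphi_a\circ\zeta_{a\bi}$ is therefore within $\eta$ of a value of $\zeta_{\bi}$.

Suppose that $\bi$ is good. Then $\mathsf e\bi$ is good, because $\frac23(2+\eta)<2$. By~\eqref{eq:osc}, the range of $\zeta_{\bi}$ lies in $[-8\eta,2]$ or in $[-2,8\eta]$. In the first case $+\bi$ is good, because $\varphi_+^{-1}([-9\eta,2+\eta])\subset[-2,2]$. In the second case $-\bi$ is good by symmetry.

Adding letters on the left, we obtain a word $\omega\,\mathsf e^l$ all of whose suffixes are good. Consider its chain with $x_0=0$, $y_{2l}=0$ and $z_{2l}=0$. Each $z_j$ is a value of $\zeta$ for a suffix, so $|z_j|\le2$ and the chain is an orbit.
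\end{proof}

\section{Long neutral periodic orbits}\label{sec:neutral}

\begin{proposition}\label{prop:neutral}
Every $f\in\U$ is a limit of maps $g_l\in\U$ having neutral periodic points whose least periods tend to infinity.
\end{proposition}

\begin{proof}
Given $l\ge1$, take the word $\omega$ and the $\omega\,\mathsf e^l$-orbit of Lemma~\ref{lem:blender}. Let $q=(x_q,y_q,z_q)\in B$ be the middle point of this orbit. Thus an $\omega$-orbit ends at $q$, and an $\mathsf e^l$-orbit starts at $q$.

\emph{Step 1. A segment with conformal factor one.}
Choose $n$ so large that $9^l(0.9)^n<1<9^{-l}(1.1)^n$, and put
\[
\bi=\mathsf e^l\,\mathsf c^n\,\omega,\qquad N=2l+n .
\]
For $|t|\le4$, let $(p_j(t))$ be the $\bi$-chain with $x_0=x_q$, $y_N=y_q$ and $z_l=t$. It depends continuously on $t$ by~\eqref{eq:compare}. The maps $\varphi_{\mathsf c}$ and $\varphi_\pm$ send $[-4,4]$ into $[-3.7,3.7]$, and $\frac23(4+\eta)<4$. Applying~\eqref{eq:address} forward and backward from the index $l$, we get $|z_j|\le4$ for all $j$. So the chain is an orbit. Consider the continuous function
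\[
\Lambda(t)=\kappa_{f^N}(p_0(t))=\prod_{j=0}^{N-1}\kappa_f(p_j(t)).
\]
By Definition~\ref{def:U}(ii), each factor lies in $[\frac13,3]$.

Take first $t=4$. Since $\varphi_{\mathsf c}([2,4])\subset[2.4,3.7]$, we have $z_j\in[2,4]$ for $l\le j\le l+n$. On this interval $\varphi_{\mathsf c}'<0.8$. Hence $\Lambda(4)\le9^l(0.9)^n<1$.

Next take the $\bi$-chain with $x_0=x_q$, $y_N=y_q$ and $z_{l+n}=0$. Since $\varphi_{\mathsf c}$ is odd and increasing with $\varphi_{\mathsf c}(1)>1+\eta$, backward induction gives $|z_j|\le1$ for $l\le j\le l+n$. By uniqueness, this chain is $(p_j(t_1))$ for some $|t_1|\le1$. On $[-1,1]$ we have $\varphi_{\mathsf c}'>1.2$. Hence $\Lambda(t_1)\ge9^{-l}(1.1)^n>1$.

Fix $t$ with $\Lambda(t)=1$, and write $p_j=p_j(t)$.

\emph{Step 2. Only the endpoints come near $q$.}
The segment $p_0,\dots,p_l$ and the $\mathsf e^l$-orbit starting at $q$ have the same initial $x$-coordinate. The segment $p_{N-l},\dots,p_N$ and the $\omega$-orbit ending at $q$ have the same final $y$-coordinate. All these points lie in $B$, which has diameter $8$. Apply Lemma~\ref{lem:chain}(iii) to the first pair with $k=l$ and to the second pair with $k=0$. We obtain
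\begin{equation}\label{eq:ends}
|p_0-q|\le8(3/4)^l,\qquad |p_N-q|\le8(3/4)^l .
\end{equation}
On the other hand, by~\eqref{eq:address}, $y_q$ is within $\eta$ of $b_{\mathsf e}$, and $x_q$ is within $\eta$ of $b_+$ or $b_-$. Let $0<j<N$. If $i_j\ne\mathsf e$, then $y_j$ is within $\eta$ of a point $b_i\ne b_{\mathsf e}$. If $i_j=\mathsf e$, then $i_{j-1}=\mathsf e$, so $x_j$ is within $\eta$ of $b_{\mathsf e}$. In either case
\begin{equation}\label{eq:middle}
|p_j-q|\ge\tfrac12-2\eta\qquad(0<j<N).
\end{equation}

\emph{Step 3. Closing the segment.}
Let $l\to\infty$ along a subsequence for which $q$ converges to some $q_*\in B$. Let $V\subset D$ be a neighborhood of $q_*$ contained in $\{|p-q_*|<\frac14\}$. By~\eqref{eq:ends} and Lemma~\ref{lem:move}, there are contactomorphisms $h_l\to\id$ supported in $V$ with $h_l(p_N)=p_0$ and $\kappa_{h_l}(p_N)=1$. Put $g_l=h_l\circ f$.

For large $l$ we have $g_l\in\U$ and $p_0\in V$, while $p_1,\dots,p_{N-1}\notin V$ by~\eqref{eq:middle}. Therefore $p_0,\dots,p_{N-1}$ is a periodic orbit of $g_l$ with least period $N>2l$, and
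\[
\kappa_{g_l^N}(p_0)=\kappa_{h_l}(p_N)\,\Lambda(t)=1 .
\]

\emph{Step 4. Neutrality.}
Suppose that $Dg_l^N$ fixes $u\in\xi_{p_0}$. The vectors $u_j=Dg_l^j\,u=(\dot x_j,\dot y_j,\dot z_j)$ form an $N$-periodic sequence in $\xi$. Let $r=\max_j|u_j|$. Differentiating~\eqref{eq:step} for the map $g_l\in\U$ along the orbit gives $|\dot x_{j+1}|\le\eta r$ and $|\dot y_j|\le\eta r$. Since $u_j\in\ker\alpha_\sigma$ and $\sigma\le1/d$, we also have $|\dot z_j|=\sigma|x_j\cdot\dot y_j|\le\eta r$. Thus $r\le\eta r$, so $u=0$.
\end{proof}

\section{Growth of periodic orbits and translated points}\label{sec:growth}

From now on $\alpha$ is an arbitrary contact form for $\xi$.

\subsection{Splitting a neutral orbit}

\begin{proposition}\label{prop:split}
Let $f\in\Cont^1(M,\xi)$ have a neutral periodic point $w$ of least period $n$. Let $m\ge1$ be an integer and let $s_*>0$. Every neighborhood of $f$ contains a nonempty open set of maps $g$ with
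\[
O_n(g)\ge m\qquad\text{and}\qquad N_n(g;s_*)\ge m .
\]
\end{proposition}

\begin{proof}
Take Darboux coordinates for $\alpha$, centered at $w$, on an open cube $W$ of side less than $s_*$. Choose a closed cube $V\subset W$ centered at $w$ such that
\begin{equation}\label{eq:tower}
g^n(V)\subset W,\qquad g^j(V)\cap V=\varnothing\quad(0<j<n)
\end{equation}
for $g=f$, and hence for all $g$ near $f$. We write $F=f^n|_V$ and $G=g^n|_V$.

\emph{Step 1. Reduction to one variable.}
Consider the equation stating that $G(v,z)$ has $v$-coordinate equal to $v$. For $G=F$ it holds at the origin. Its $v$-derivative there is $DF(0)|_{\xi_w}-\id$, which is invertible because $w$ is neutral. The evaluation $(G,p)\mapsto G(p)$ is a $C^1$ map on $C^1(V,\R^{2d+1})\times\operatorname{int}V$, so the implicit function theorem applies with $G$ as a parameter. For $G$ near $F$ and $z$ in a fixed interval around $0$, there is a unique solution $v=v_G(z)$ in a fixed neighborhood of $0$, and it is $C^1$ in $(G,z)$. Put $\gamma_G(z)=(v_G(z),z)\in V$ and define the real function $s_G$ by
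\begin{equation}\label{eq:shift}
G(\gamma_G(z))=\gamma_G(z)+s_G(z)\,\partial_z .
\end{equation}
Differentiate this identity in $z$ and apply $\alpha$, which is invariant under $z$-translation. We get
\begin{equation}\label{eq:deriv}
s_G'(z)=\bigl(\kappa_G(\gamma_G(z))-1\bigr)\,\alpha(\gamma_G'(z)).
\end{equation}
Since $\alpha(\gamma_F'(0))=1$, we may shrink the neighborhoods so that $\alpha(\gamma_G')\in[\frac12,2]$ throughout.

By~\eqref{eq:tower} and~\eqref{eq:shift}, distinct zeros of $s_G$ give distinct orbits of $g$ with least period $n$. By~\eqref{eq:shift} and~\eqref{eq:deriv}, distinct critical points $z$ of $s_G$ give distinct translated points $\gamma_G(z)$ of $g^n$. Their shifts $s_G(z)$ lie in $(-s_*,s_*)$, because both sides of~\eqref{eq:shift} lie in $W$.

Finally, $\gamma_F(0)=0$, $s_F(0)=0$ and $\kappa_F(0)=1$. Lemma~\ref{lem:holder} and~\eqref{eq:deriv} give $s_F'(z)=o(|z|^{1/2})$, and so
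\begin{equation}\label{eq:threehalves}
s_F(z)=o(|z|^{3/2}).
\end{equation}

\emph{Step 2. Alternating signs.}
Fix smooth compactly supported functions $\chi$ on $\R^{2d}$ and $\beta$ on $(-\frac12,\frac12)$, both equal to one near $0$. For small $\delta>0$ put
\[
c_j=(-1)^j\delta^2-s_F(j\delta),\qquad
H(v,z)=\chi\bigl(v/\sqrt\delta\,\bigr)\sum_{j=0}^{m+1}c_j\,\beta(z/\delta-j).
\]
Here $m$ is fixed and $\delta\to0$. Then $H$ is supported in $V$, and $c_j=o(\delta^{3/2})$ by~\eqref{eq:threehalves}. A derivative of $H$ of order $a$ in $v$ and order $b$ in $z$ is $o(\delta^{3/2-a/2-b})$. So $H$ and its derivatives of order at most two tend to zero, except possibly $H_{zz}=o(\delta^{-1/2})$. By~\eqref{eq:XH}, this derivative enters $DX_H$ only through $xH_{zz}$, and $x=O(\delta^{1/2})$ on the support of $H$. Hence $X_H\to0$ in $C^1$, and its time-one map $h_\delta$ tends to the identity in $C^1$.

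Let $g_\delta=h_\delta\circ f$. By~\eqref{eq:tower}, its return map on $V$ is $G_\delta=h_\delta\circ F$. The point $F(\gamma_F(j\delta))$ has $v=O(\delta)$ and $z=j\delta+o(\delta)$. For small $\delta$, the function $H$ therefore equals the constant $c_j$ near the whole segment from this point to its translate by $c_j\partial_z$. Along that segment $X_H=c_j\partial_z$, so
\[
G_\delta(\gamma_F(j\delta))=\gamma_F(j\delta)+(-1)^j\delta^2\,\partial_z .
\]
The uniqueness in Step~1 now yields $s_{G_\delta}(j\delta)=(-1)^j\delta^2$ for $0\le j\le m+1$.

\emph{Step 3. Persistence.}
Fix $\delta$ so small that $g_\delta$ lies in the interior of the given neighborhood of $f$. For all $g$ near $g_\delta$, the $m+2$ numbers $s_G(j\delta)$ still alternate in sign. Thus $s_G$ has at least $m+1$ zeros and, by Rolle's theorem, at least $m$ critical points. Step~1 gives both inequalities.
\end{proof}

\subsection{The Baire argument}

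\begin{proof}[Proof of Theorems~\ref{thm:periodic} and~\ref{thm:translated}]
Let $\U$ be as in Definition~\ref{def:U}, and fix $\alpha$ and $(a_n)$. For $k\ge1$ define the open set
\[
\mathcal D_k=\bigcup_{n\ge k}\operatorname{int}\bigl\{g\in\U:\ O_n(g)\ge na_n\ \text{ and }\ N_n(g;1/k)\ge na_n\bigr\}.
\]
By Proposition~\ref{prop:neutral}, every nonempty open subset of $\U$ contains a map with a neutral periodic point of some least period $n\ge k$. By Proposition~\ref{prop:split}, with $m=\lceil na_n\rceil$ and $s_*=1/k$, that open subset meets $\mathcal D_k$. So $\mathcal D_k$ is dense, and $\mathcal R=\bigcap_k\mathcal D_k$ is residual in $\U$.

Let $f\in\mathcal R$ and $s_*>0$. For each $k\ge1/s_*$ there is $n\ge k$ with
\[
\frac{O_n(f)}{a_n}\ge n,\qquad \frac{\TP_n(f;s_*)}{a_n}\ge\frac{N_n(f;s_*)}{a_n}\ge n .
\]
Letting $k\to\infty$ proves both theorems.
\end{proof}

\end{document}
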